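\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Spa}{span}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exponential series below the Landau density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $d\ge3$ every square integrable function on a bounded Jordan measurable subset of $\R^d$ is the sum of an exponential series with real frequencies whose density is at most $\frac2{d+2}+\eps$ times the Landau density, and that $\frac2{d+2}$ is optimal. On the line, even typical functions require a density strictly larger than the corresponding value $\frac23$.
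\end{abstract}

\maketitle

\section{Introduction and main results}

How many exponentials are needed to represent a square integrable function? Let $\Omega\subset\R^d$ be a bounded set of positive measure whose boundary has measure zero. Put
$$
D_\Omega=\frac{|\Omega|}{(2\pi)^d},\qquad
\underline D(\Lambda)=\liminf_{R\to\infty}\frac{\card(\Lambda\cap[-R,R]^d)}{(2R)^d},
$$
and write $D(\Lambda)$ if the limit exists. When the frequencies are fixed in advance, the answer is Landau's theorem \cite{La}: if $\{e^{i\lambda\cdot t}\}_{\lambda\in\Lambda}$ is a frame in $L^2(\Omega)$, then $\underline D(\Lambda)\ge D_\Omega$.

Belov, Borichev and Kuznetsov \cite{BBK} discovered that one can do better when the frequencies depend on the function. They proved that a Gaussian random function in $L^2[-\pi,\pi]$ is almost surely an exponential series with real frequencies of Beurling--Malliavin density less than $1-\eps$, for some $\eps>0$. They also showed that $\eps\le1/2$ and that some functions admit no saving at all, and they asked for non-trivial estimates of $\eps$.

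Counting parameters suggests an answer. A term $ae^{i\lambda\cdot t}$ depends on $d+2$ real parameters, and a term with a prescribed frequency on two. So one expects the critical density $\frac2{d+2}D_\Omega$, which is $\frac23$ for $[-\pi,\pi]$. We show that this prediction is exact for $d\ge3$, where no randomness is needed, and false for $d=1$.

\begin{theorem}\label{t1}
Let $d\ge3$ and $\eps>0$. There is a periodic set $\Lambda_0\subset\R^d$ with
$$
D(\Lambda_0)<\Bigl(\frac2{d+2}+\eps\Bigr)D_\Omega
$$
and with the following property. For every $\eta>0$ and every $f\in L^2(\Omega)$ there are points $\tilde\lambda\in\R^d$, $|\tilde\lambda-\lambda|\le\eta$, and coefficients $a_\lambda\in\C$ such that
$$
f(t)=\sum_{\lambda\in\Lambda_0}a_\lambda e^{i\tilde\lambda\cdot t},\qquad
\|a\|_{\ell^2}\le C(\Omega,\eps,\eta)\|f\|_{L^2(\Omega)}.
$$
The series converges unconditionally in $L^2(\Omega)$. For $d=2$ the same is true with $\frac23$ in place of $\frac2{d+2}$.
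\end{theorem}

For small $\eta$ the points $\tilde\lambda$ form a separated set of density $D(\Lambda_0)$. Thus in $\R^3$ a little more than forty percent of the Landau density suffices for every function.

For the lower bounds we use the random model of \cite{BBK}, in any dimension. After a dilation, $\Omega\subset[-\pi,\pi]^d$. Let $\omega$ be positive and decreasing on $[0,\infty)$, with $\sum_{n\in\Z^d}\omega(|n|)^2<\infty$ and $\omega(2x)\ge\delta\omega(x)$ for $x\ge1$ and some $\delta>0$. Let $\zeta_n$ be independent standard complex Gaussian variables, and set
\begin{equation}\label{model}
f(t)=\sum_{n\in\Z^d}\zeta_n\omega(|n|)e^{in\cdot t}.
\end{equation}
We write $\jb x=1+|x|$.

\begin{theorem}\label{t2}
Let $d\ge1$. Almost surely, the function \eqref{model} has the following property. If $\Lambda\subset\R^d$, if $\sum_\Lambda|a_\lambda|\jb\lambda^{-M}<\infty$ for some $M$, and if $f=\sum_\Lambda a_\lambda e^{i\lambda\cdot t}$ as distributions in the interior of $\Omega$, then $\underline D(\Lambda)\ge\frac2{d+2}D_\Omega$.
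\end{theorem}

Hence the constant in Theorem~\ref{t1} is sharp for every $\Omega$ and every $d\ge3$. On the line there is a further obstruction. It applies even to approximation with no control of the coefficients. We denote by $D_{BM}$ the Beurling--Malliavin density, normalized by $D_{BM}(\Z)=1$.

\begin{theorem}\label{t3}
Let $d=1$. There is an absolute constant $\theta>0$ such that almost surely the function \eqref{model} has the following property. If $\Lambda\subset\R$ and $f$ belongs to the closed span of $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ in $L^2[-\pi,\pi]$, then
$$
D_{BM}(\Lambda)\ge\frac23+\theta .
$$
\end{theorem}

In particular, the best $\eps$ in the theorem of \cite{BBK} is strictly less than $1/3$. We do not determine its value. In the plane our results leave the constant between $\frac12$ and $\frac23$; for triangles it is $\frac12$, see Remark~\ref{tri}. In contrast to \cite{BBK}, we do not claim that the exponentials in Theorem~\ref{t1} form a Riesz sequence.

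Theorem~\ref{t1} is proved by perturbing a non-trivial expansion of zero. The finite-dimensional form of this idea comes from the theory of tensor rank. Blekherman and Teitler \cite{BT} proved that the maximal rank is at most twice the generic one. Buczy\'nski and Micha\l ek \cite{BuM} removed the factor two asymptotically for $n\times n\times n$ tensors, using regular decompositions of zero. The null rules below are such decompositions for trigonometric polynomials, with real nodes. We glue them by a degeneration in the spirit of Draisma's tropical method \cite{Dr}. The proof of Theorem~\ref{t3} starts from the link with meromorphic interpolation found in \cite{BBK}. It also uses reflection of zeros, as in de Branges' theory, and fractional moments, as in Aizenman and Molchanov \cite{AM}.

\subsection*{Outline of the paper.}
In Section~\ref{s2} we construct null rules with almost as few nodes as the parameter count allows (Proposition~\ref{p1}). In Section~\ref{s3} we show that Gaussian data cannot be fitted by rational functions with real poles whose degree is close to that count (Proposition~\ref{p2}). These two sections are independent. Section~\ref{s4} contains the proofs of the theorems and ends with two remarks.

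\section{A cubature result}\label{s2}

Let $E$ be a finite-dimensional complex space of smooth functions on an open subset of $\R^d$. For weights $c_j\in\C$ and nodes $x_j\in\R^d$, $1\le j\le m$, put $\Phi(c,x)=\sum_jc_j\delta_{x_j}\in E^*$. A \emph{null rule} of size $m$ for $E$ is a zero of $\Phi$, with distinct nodes, at which the real differential of $\Phi$ is onto. By duality, the two conditions on $\Phi$ read as follows.
\begin{itemize}
\item[(N)] $\sum_jc_jF(x_j)=0$ for all $F\in E$.
\item[(R)] If $F\in E$, and $F(x_j)=0$, $\Re(c_j\nabla F(x_j))=0$ for all $j$, then $F=0$.
\end{itemize}
A null rule gives one of the same size after a real change of variables, or after multiplication of $E$ by a non-vanishing function. Also, a zero at which a map is a submersion persists under $C^1$-small perturbations of the map.

For a finite set $A\subset\Z^d$ let $\mathcal T(A)=\Spa\{e^{i\alpha\cdot x}:\alpha\in A\}$. If $A\subset\Z_+^d$, let $\mathcal P(A)=\Spa\{x^\alpha:\alpha\in A\}$. Given $n\in\mathbb N^d$, put $B_n=\prod_l\{0,\dots,n_l-1\}$. An \emph{$n$-set} is a finite union of boxes $n\sigma+B_n$, where $\sigma\in\Z^d$ and $n\sigma=(n_1\sigma_1,\dots,n_d\sigma_d)$. In this section $d\ge2$ and
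$$
q=2^{d-1},\qquad \kappa=\min(d+1,q).
$$
Thus $\frac2{\kappa+1}$ equals $\frac2{d+2}$ for $d\ge3$, and $\frac23$ for $d=2$.

\begin{proposition}\label{p1}
For every $\eps>0$ there is $n\in\mathbb N^d$ such that, for every $n$-set $A$, the space $\mathcal T(A)$ has a null rule of size at most $(\frac2{\kappa+1}+\eps)\card A$ with nodes in $(-\pi,\pi)^d$.
\end{proposition}

We start with a single box.

\begin{lemma}\label{box}
Let $M\in\mathbb N$ and $n=(2M-1,\dots,2M-1,(\kappa+1)M-1)$. Then $\mathcal P(B_n)$ has a null rule of size $(2M)^d$.
\end{lemma}

\begin{proof}
Let $E$ be the span of the functions $e^{it\cdot x}$ with
$$
t\in\frac\pi M\Z^d\cap\bigl((-\pi,\pi)^{d-1}\times(-\pi,\kappa\pi)\bigr).
$$
For $p\in\Z^{d-1}$ let $\nu(p)\in\{0,\dots,q-1\}$ be the integer whose binary digits are $p_1,\dots,p_{d-1}$ modulo $2$. Consider the set
$$
X=\{(p,\,k+\nu(p)/q):p\in\Z^{d-1},\ k\in\Z\}
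$$
with the weights $(-1)^{\nu(p)}$. The set and the weights are invariant under the lattice $\Gamma=2\Z^{d-1}\times\Z$, and the functions in $E$ are $2M\Z^d$-periodic. We claim that the $(2M)^d$ points of $X\cap[0,2M)^d$ form a null rule for $E$.

By $\Gamma$-invariance, the sum in (N) for $F=e^{it\cdot x}$ vanishes unless $t=(0,\dots,0,2\pi s)$ with $s\in\Z$. In that case $0\le s<q/2$, and the sum is a multiple of $\sum_{\nu=0}^{q-1}(-1)^\nu e^{2\pi is\nu/q}=0$.

Now let $F$ satisfy the assumptions of (R). The weights are real, so $H=\Re F$ vanishes on $X$ together with its gradient. The frequencies of $H$ lie in $(-\pi,\pi)^{d-1}\times(-\kappa\pi,\kappa\pi)$. Split $H$ according to the classes of its frequencies modulo $\pi\Z^{d-1}\times2\pi\Z$. Each part is a linear combination of $\Gamma$-translates of $H$, so it also vanishes to second order on $X$. It has the form
\begin{equation}\label{part}
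e^{i\tau\cdot x}P(e^{i\pi x_1},\dots,e^{i\pi x_{d-1}},e^{2\pi ix_d}),
\end{equation}
where the polynomial $P$ is affine in each of the first $d-1$ variables and has degree at most $\kappa-1\le d$ in the last one. Thus $P$ and $\nabla P$ vanish at the points $(v,z_v)$, $v\in\{\pm1\}^{d-1}$, where the $z_v$ are distinct $q$-th roots of unity.

If $v'$ differs from $v$ in one coordinate, then $P(v,z_{v'})=0$. Indeed, $P$ is affine in that coordinate and has a double zero at $(v',z_{v'})$. So $P(v,\cdot)$ has a double zero at $z_v$ and $d-1$ other zeros. Hence $P(v,\cdot)=0$ for every $v$, and $P=0$.

We have shown that $F=-\overline F$. Therefore the frequencies of $F$ lie in $(-\pi,\pi)^d$. In the parts \eqref{part} of $F$, the polynomial $P$ then does not depend on the last variable. It vanishes on $\{\pm1\}^{d-1}$, and so $F=0$. This proves (R).

Finally, substitute $e^{i\pi x_l/M}=\gamma(u_l-i)/(u_l+i)$, with $|\gamma|=1$ chosen so that no node goes to infinity. This real change of variables turns $E$ into $\mathcal P(B_n)$ times a non-vanishing function.
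\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
Take $n$ from Lemma~\ref{box}, with $M$ so large that $m=(2M)^d\le(\frac2{\kappa+1}+\eps)\card B_n$. We construct rules with $m$ nodes for each box of $A$.

First we treat $\mathcal P(A)$, where $A=\bigcup_{\sigma\in\Sigma}(n\sigma+B_n)$ and $\Sigma\subset\Z_+^d$. Since $\mathcal P(B_n)$ is translation invariant, it has a null rule whose nodes have positive coordinates. Multiplying by $x^{n\sigma}$, we get a null rule of size $m$ for each space $\mathcal P(n\sigma+B_n)$. Put
$$
g(\sigma)=\frac12\sum_l\bigl(n_l\sigma_l(\sigma_l+1)-\sigma_l\bigr).
$$
When $\sigma_l$ increases by one, $\alpha\cdot\sigma-g(\sigma)$ changes by $\alpha_l-n_l(\sigma_l+1)+\frac12$. So this expression attains its maximum $h(\alpha)$ only at the $\sigma=\sigma(\alpha)$ for which $\alpha\in n\sigma+B_n$.

For $\sigma\in\Sigma$ and $j\le m$ take the weight $\tau^{-g(\sigma)}c_{\sigma j}$ and the node with coordinates $\tau^{\sigma_l}(x_{\sigma j})_l$. Then
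$$
\tau^{-h(\alpha)}\Phi(x^\alpha)=\sum_{\sigma\in\Sigma}\tau^{\alpha\cdot\sigma-g(\sigma)-h(\alpha)}\sum_jc_{\sigma j}x_{\sigma j}^\alpha
\longrightarrow\sum_jc_{\sigma(\alpha)j}x_{\sigma(\alpha)j}^\alpha
$$
as $\tau\to\infty$, locally in $C^1$ with respect to $(c_{\sigma j},x_{\sigma j})$. The limit map is the direct product of the maps $\Phi$ of the individual boxes. It has a zero at which it is a submersion, and this zero persists for large $\tau$. The resulting nodes are distinct for large $\tau$. Thus $\mathcal P(A)$ has a null rule of size $m\card\Sigma$.

Now let $A=A_0$ be an arbitrary $n$-set. For $l=1,\dots,d$ define $A_l$ as follows: on each line parallel to the $l$-th axis that meets $A_{l-1}$ in $k$ points, move these points to the positions $0,\dots,k-1$. Each $A_l$ is an $n$-set with the same number of boxes. Let
$$
E_l=\Spa\bigl\{x_1^{\alpha_1}\cdots x_l^{\alpha_l}e^{i(\alpha_{l+1}x_{l+1}+\dots+\alpha_dx_d)}:\alpha\in A_l\bigr\},
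$$
so that $E_0=\mathcal T(A)$ and $E_d=\mathcal P(A_d)$.

For distinct $b_1,\dots,b_k$, the span of the functions $e^{i\rho b_jx}$ has a basis which converges to $1,x,\dots,x^{k-1}$ as $\rho\to0$, locally with all derivatives: take normalized divided differences in $b$. Therefore, after the substitution $x_l\mapsto\rho x_l$, a basis of $E_{l-1}$ converges to a basis of $E_l$. So a null rule for $E_l$ gives one for $E_{l-1}$, by a small perturbation followed by multiplication of the $l$-th coordinates of the nodes by a small $\rho$. Descending from $l=d$ to $l=1$, we get the required rule, with all nodes close to the origin.
\end{proof}

\section{An interpolation result}\label{s3}

The degree of a rational function $U/V$ in lowest terms is $\max(\deg U,\deg V)$. A real polynomial is one with real coefficients. In this section $C$ denotes absolute constants.

\begin{proposition}\label{p2}
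There is an absolute constant $\eps>0$ with the following property. Let $y_1,\dots,y_N$ be independent centered complex Gaussian variables with $1\le\mathbb E|y_n|^2\le4$. The probability that some rational function $R$ of degree at most $(\frac23+\eps)N$, all of whose finite poles are real, satisfies
$$
|R(n)-y_n|\le\eps,\qquad 1\le n\le N,
$$
tends to zero as $N\to\infty$, uniformly in the variances.
\end{proposition}

We will find many short stretches on which the data imitate a non-real pole. Real poles can follow such data only wastefully, and removing the waste brings the degree below the parameter count. The first lemma says that this is very unlikely.

\begin{lemma}\label{anti}
Let $J\subset\R$ consist of $3s$ points, and let $k\in\mathbb N$, $\eta_n\ge0$. Suppose that the real and imaginary parts of the variables $y_n$, $n\in J$, are independent and have densities at most $1$. Consider the event that there are polynomials $U,V$ of degree at most $2s-k$, with $V$ real and zero-free on $J$, such that $|U(n)/V(n)-y_n|\le\eta_n$ on $J$. Its probability is at most $\exp\bigl(-k+17\sum_J\sqrt{\eta_n}\bigr)$.
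\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_{6s}$ be the real and imaginary parts of the $y_n$, and let $e_i=\eta_n$ if $\xi_i$ is a part of $y_n$. For polynomials of degree less than $2s$, with $V$ real, the equations $U(n)=y_nV(n)$, $n\in J$, form a real linear system of size $6s\times6s$. Its determinant $\Delta(\xi)$ is affine in each $\xi_i$, because $\xi_i$ occurs in one row only.

This determinant is not identically zero. Indeed, let $y_n$ take each of the values $0,1,i$ at $s$ points. The real and imaginary parts of $U$ then have $2s$ zeros each, so $U=0$, and then $V=0$. Thus $\Delta(\xi)\ne0$ almost surely.

Suppose that the event occurs, and let $\xi'$ correspond to the values $U(n)/V(n)$. At $\xi'$ the system has the $k$ independent solutions $(z^jU,z^jV)$, $0\le j<k$. So $p(\tau)=\Delta(\xi+\tau(\xi'-\xi))$ has a zero of order at least $k$ at $\tau=1$. Jensen's formula gives $e^{2k}|p(0)|\le\max_{|\tau|=e^2}|p(\tau)|$. Expanding $\Delta$ at $\xi$ and taking square roots, we obtain
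\begin{equation}\label{frac}
e^k\le\sum_{X\subset\{1,\dots,6s\}}\Bigl|\frac{\partial_X\Delta(\xi)}{\Delta(\xi)}\Bigr|^{1/2}\prod_{i\in X}e\sqrt{e_i},
\end{equation}
where $\partial_X=\prod_{i\in X}\partial_i$.

We have $\mathbb E|a\xi_i+b|^{-1/2}\le3|a|^{-1/2}$ for all $a,b$. Integrate successively in the variables $\xi_i$, $i\in X$, on which $\partial_X\Delta$ does not depend. This gives $\mathbb E|\partial_X\Delta/\Delta|^{1/2}\le3^{\card X}$. So the right-hand side of \eqref{frac} has expectation at most $\prod_i(1+3e\sqrt{e_i})$. Apply Markov's inequality, noting that $6e<17$.
\end{proof}

The next lemma is the only place where we use that the poles are real.

\begin{lemma}\label{loc}
For every $\eta\in(0,1)$ there is $A\ge1$ with the following property. Let $U,V$ have degree at most $r\le N-2$, where $V$ is real, has only real zeros, and does not vanish on $\{1,\dots,N\}$. Suppose that for an integer $c\in[0,N-60]$ the function $R=U/V$ satisfies
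\begin{equation}\label{pat}
\Bigl|R(n)-\frac A{(n-c-i)^2}\Bigr|\le2\jb{n-c},\qquad1\le n\le N.
\end{equation}
Then for each integer $j\in[c+7,c+60]$ there is a real polynomial $U_j$ of degree at most $r$ such that $\varphi_j=U_j/V$ satisfies
$$
|\varphi_j(n)-\delta_{jn}|\le\eta\jb{n-c}^{-4},\qquad n\in\{1,\dots,N\}\setminus[c+1,c+6].
$$
\end{lemma}

\begin{proof}
Let $Z(z)=\prod_{n=1}^N(z-n)$. The vectors $(G_n)$ such that $\sum_nG_nW(n)/V(n)=0$ for all polynomials $W$ of degree at most $r$ are exactly
\begin{equation}\label{ann}
G_n=V(n)P(n)/Z'(n),\qquad\deg P\le N-r-2.
\end{equation}
This follows from the residue theorem and a comparison of dimensions.

Suppose that $\varphi_j$ does not exist. By separation of convex sets, there is a real vector \eqref{ann} with $G_{c+1}=\dots=G_{c+6}=0$ and
\begin{equation}\label{sep}
|G_j|>\eta\sum_n|G_n|\jb{n-c}^{-4}.
\end{equation}
Then $P$ vanishes at $c+1,\dots,c+6$. Divide out these six zeros, and reflect all zeros in the upper half-plane into the lower one. Call the resulting polynomial $P_1$, and put $H_n=V(n)P_1(n)/Z'(n)$. Multiply $P_1$ by a constant so that $\max_{c<n\le c+60}|H_n|=|H_{n_0}|=1$.

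Reflection preserves the modulus on $\R$. So, outside the six points, $|H_n|$ is comparable to a fixed multiple of $|G_n|\jb{n-c}^{-6}$. By \eqref{sep},
$$
\sum_n|H_n|\jb{n-c}^2\le B:=C/\eta .
$$
The function
$$
g(z)=\sum_n\frac{H_n}{z-n}=\frac{V(z)P_1(z)}{Z(z)}
$$
has no zeros in the upper half-plane, since the zeros of $V$ are real. It satisfies $|g(z)|\le B/\Im z$. For $\tau=1/(2B)$ we have $|g(n_0+i\tau)|\ge1/\tau-B=B$. Harnack's inequality for the positive harmonic function $\log(3B/(\tau|g|))$ in $\{\Im z>\tau/2\}$ gives $|g(c+i)|\ge b$, where $b>0$ depends only on $\eta$.

The vector $((n-c-i)H_n)$ is again of the form \eqref{ann}. Hence $\sum_nR(n)(n-c-i)H_n=0$, and \eqref{pat} yields $A|g(c+i)|\le2B$. This is impossible if $A>2B/b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
We choose the constants in the following order: a small absolute $\eta$, then $A$ from Lemma~\ref{loc}, an integer $T\ge\max(A,60)$, a number $p$, and finally $\eps$.

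\emph{Step 1: finding the stretches.} Take $L=\lfloor N/(2T+1)\rfloor$ disjoint blocks $\{n:|n-c|\le T\}$ in $\{1,\dots,N\}$. On the block with center $c$, let $\nu_c$ be the law of $(A(n-c-i)^{-2}+u_n)_n$, where the $u_n$ are independent and uniform in the unit square centered at $0$. The Gaussian law on the block is at least $p\nu_c$ for some $p=p(A,T)\in(0,1)$. We may therefore generate the blocks independently in such a way that each block is \emph{marked} with probability $p$, and has the law $\nu_c$ given that it is marked.

Call $c$ \emph{good} if its block is marked and $|y_n|\le|n-c|$ for all $n$ outside the block. For good $c$,
\begin{equation}\label{good}
|y_n-A(n-c-i)^{-2}|\le\jb{n-c},\qquad1\le n\le N.
\end{equation}
With probability tending to one, $\max|y_n|\le\log N$. In that case the condition on $y_n$ matters only for $T<|n-c|\le\log N$. The events so truncated have probability at least $p(1-2\sum_{k>T}e^{-k^2/4})\ge p/2$, and each of them is independent of all but $O(\log N)$ of the others. By Chebyshev's inequality, with probability tending to one there are at least $m=\lfloor pL/4\rfloor$ good centers.

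\emph{Step 2: lowering the degree.} Let $S$ be a set of $m$ good centers. Let $R=U/V$ be as in the proposition, with $V$ real, and let $r=\lfloor(\frac23+\eps)N\rfloor$. By \eqref{good}, condition \eqref{pat} holds for all $c\in S$. Put
$$
\Pi(z)=\sum_{c\in S}\frac A{(z-c-i)^2},\qquad\widetilde R=R-\Pi .
$$
For $c\in S$, the other terms of $\Pi(n)$ contribute at most $CA/T^2$ if $|n-c|\le T$, and at most $CA\le CT$ in any case. Hence
\begin{equation}\label{Rt}
|\widetilde R(n)|\le C\jb{n-c},\qquad c\in S,\quad1\le n\le N.
\end{equation}

Let $I=S+\{1,\dots,60\}$ and $I'=S+\{7,\dots,60\}$. Lemma~\ref{loc} provides functions $\varphi_j$, $j\in I'$. The matrix $(\varphi_j(n))_{n,j\in I'}$ differs from the identity by at most $C\eta$ as an operator on $\ell^\infty$. For small $\eta$ we can therefore find linear combinations $\varphi$ and $\psi$ of the $\varphi_j$, with coefficients bounded by $C$, such that $\varphi$ is real and
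$$
\varphi=1,\quad\psi=\widetilde R\qquad\text{on }I'.
$$
For $n\in\{1,\dots,N\}\setminus I$ we have $|\varphi(n)|+|\psi(n)|\le C\eta\sum_{c\in S}\jb{n-c}^{-4}\le\frac12$.

Set $R_1=(\widetilde R-\psi)/(1-\varphi)$. Then $R_1-\widetilde R=(\widetilde R\varphi-\psi)/(1-\varphi)$, and \eqref{Rt} gives, for the same $n$,
\begin{equation}\label{R1}
|R_1(n)-(y_n-\Pi(n))|\le\eta_n:=\eps+C\eta\sum_{c\in S}\jb{n-c}^{-3}.
\end{equation}
Let $Q(z)=\prod_{c\in S}((z-c)^2+1)^2$. The polynomials $QV(\widetilde R-\psi)$ and $QV(1-\varphi)$ have degree at most $r+4m$, and both vanish at the $54m$ points of $I'$. Cancelling these zeros, we write $R_1=U_1/V_1$ with degrees at most $r-50m$. Here $V_1$ is real and does not vanish on $\{1,\dots,N\}\setminus I$.

\emph{Step 3: counting.} Let $s=\lfloor(N-60m)/3\rfloor$, and let $J$ consist of the first $3s$ points of $\{1,\dots,N\}\setminus I$. The ratio $m/N$ has a positive limit which does not depend on $\eps$. So we can choose first $\eta$ and then $\eps$ so that, for large $N$,
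$$
\sum_J\sqrt{\eta_n}\le N\sqrt\eps+C\sqrt\eta\,m\le\frac m{10},\qquad\eps N+2\le m.
$$
The second inequality gives $r-50m\le2s-9m$.

Fix any set $S$ of $m$ centers; it determines $\Pi$, $J$ and the $\eta_n$. Condition only on its blocks being marked, an event of probability $p^m$. The variables $y_n-\Pi(n)$ then satisfy the assumptions of Lemma~\ref{anti}. With $k=9m$, the lemma shows that the conditional probability that \eqref{R1} holds on $J$ for some $U_1/V_1$ as above is at most $e^{-7m}$. Summing over $S$, we bound the probability in the proposition by
$$
o(1)+\binom Lmp^me^{-7m}\le o(1)+(5e)^me^{-7m}=o(1).\qedhere
$$
\end{proof}

\section{Approximation results}\label{s4}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $n$ from Proposition~\ref{p1}, and let $Q=[-\frac12,\frac12]^d$. The statement is invariant under dilations. After a large dilation of $\Omega$ there is an $n$-set $A$ with
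$$
\Omega\subset\Omega':=A+Q,\qquad\card A\le(1+\eps)|\Omega|.
$$
Extending $f$ by zero, we may work on $\Omega'$. Let $(c_j,x_j)_{j\le m}$ be the null rule for $\mathcal T(A)$. Put
$$
\Lambda_0=\{x_1,\dots,x_m\}+2\pi\Z^d,\qquad c_\lambda=c_j\ \text{ for }\lambda\in x_j+2\pi\Z^d.
$$
Then $D(\Lambda_0)=m/(2\pi)^d\le(\frac2{\kappa+1}+\eps)(1+\eps)D_\Omega$, which suffices since $\eps$ is arbitrary. We will use that the exponentials with frequencies in a separated set form a Bessel sequence in $L^2(\Omega')$. Constants may now depend on $A$ and on the rule.

\emph{Step 1: the linearized problem.} On the real Hilbert space $\mathcal H=\ell^2(\Lambda_0;\C\times\R^d)$ consider the operator
$$
L(u,\beta)(t)=\sum_{\lambda\in\Lambda_0}(u_\lambda+ic_\lambda\beta_\lambda\cdot t)e^{i\lambda\cdot t}\in L^2(\Omega').
$$
We show that it has a bounded real-linear right inverse.

For $s\in Q$ let $u_j(s)$ and $\beta_j(s)$ be the sums of $u_\lambda e^{i\lambda\cdot s}$ and of $\beta_\lambda e^{i\lambda\cdot s}$ over $\lambda\in x_j+2\pi\Z^d$. These are arbitrary square integrable functions on $Q$, subject only to $\beta_j(-s)=\overline{\beta_j(s)}$. With $v_j(s)=u_j(s)+ic_js\cdot\beta_j(s)$ we have
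\begin{equation}\label{fib}
L(u,\beta)(\alpha+s)=\sum_je^{i\alpha\cdot x_j}\bigl(v_j(s)+ic_j\alpha\cdot\beta_j(s)\bigr),\qquad\alpha\in A.
\end{equation}
Given $g\in L^2(\Omega')$, expand $g(\alpha+s)=\sum_{\nu\in\Z^d}g_\alpha^\nu e^{2\pi i\nu\cdot s}$. The differential of $\Phi$ is onto. So the system
$$
\sum_je^{i\alpha\cdot x_j}(v_j^\nu+ic_j\alpha\cdot\beta_j^\nu)=g_\alpha^\nu,\qquad\alpha\in A,
$$
has a solution $v_j^\nu\in\C$, $\beta_j^\nu\in\R^d$ given by a fixed real-linear map of $(g^\nu_\alpha)_\alpha$. Take $v_j(s)=\sum_\nu v_j^\nu e^{2\pi i\nu\cdot s}$ and $\beta_j(s)=\sum_\nu\beta_j^\nu e^{2\pi i\nu\cdot s}$. The symmetry condition holds, and \eqref{fib} gives $L(u,\beta)=g$. Denote this right inverse by $S$.

\emph{Step 2: expansions of zero.} Fix a Schwartz function $\psi\ge0$ with $\psi(0)=1$ whose Fourier transform is supported in the interior of $Q$. For $t\in\Omega'$ and $\mu\in\R^d$, the Fourier transform of $x\mapsto\psi(x-\mu)e^{ix\cdot t}$ vanishes on $\Z^d\setminus A$. On the other hand, $\sum_jc_je^{i\alpha\cdot x_j}=0$ for $\alpha\in A$, by (N). Poisson's formula therefore gives
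$$
\sum_{\lambda\in\Lambda_0}c_\lambda\psi(\lambda-\mu)e^{i\lambda\cdot t}=0,\qquad t\in\Omega'.
$$
For $(u,\beta)\in\mathcal H$ define
$$
w_\lambda=\sum_{\mu\in\Lambda_0}(|u_\mu|+|\beta_\mu|)\psi(\lambda-\mu).
$$
The map $(u,\beta)\mapsto w$ is Lipschitz from $\mathcal H$ to $\ell^2$, and
\begin{equation}\label{zero}
w_\lambda\ge|u_\lambda|+|\beta_\lambda|,\qquad\sum_\lambda c_\lambda w_\lambda e^{i\lambda\cdot t}=0\quad\text{in }L^2(\Omega').
\end{equation}

\emph{Step 3: the non-linear problem.} Let $h_\lambda=\beta_\lambda/w_\lambda$, with $h_\lambda=0$ if $w_\lambda=0$. Then $|h_\lambda|\le1$. For large $K$ put
$$
\Psi(u,\beta)(t)=\sum_{\lambda\in\Lambda_0}(Kc_\lambda w_\lambda+u_\lambda)e^{i(\lambda+h_\lambda/K)\cdot t}.
$$
The frequencies here are separated and lie within $1/K$ of $\Lambda_0$. Expand $e^{ih_\lambda\cdot t/K}$ in powers of $t$. By \eqref{zero} the term of order $K$ drops out, and
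$$
\Psi=L+\mathcal N,\qquad
\mathcal N(u,\beta)(t)=\sum_{\gamma\in\Z_+^d\setminus\{0\}}\frac{(it)^\gamma}{\gamma!}\sum_\lambda r_{\gamma,\lambda}e^{i\lambda\cdot t},
$$
where
$$
r_{\gamma,\lambda}=\begin{cases}K^{-1}u_\lambda h_\lambda^\gamma,&|\gamma|=1,\\
K^{-|\gamma|}(u_\lambda+Kc_\lambda w_\lambda)h_\lambda^\gamma,&|\gamma|\ge2.\end{cases}
$$
As a function of $(w_\lambda,u_\lambda,\beta_\lambda)$, the quantity $r_{\gamma,\lambda}$ is homogeneous of degree one. On the convex cone $|u_\lambda|+|\beta_\lambda|\le w_\lambda$, away from the vertex, its partial derivatives are at most $C|\gamma|/K$. So it is Lipschitz on the cone with a constant of this size.

By the Bessel inequality and the boundedness of $\Omega'$, the series for $\mathcal N$ converges, which also justifies the rearrangement. Moreover, $\mathcal N:\mathcal H\to L^2(\Omega')$ is Lipschitz with constant $C/K$, and $\mathcal N(0)=0$.

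Choose $K\ge1/\eta$ so large that $\mathcal N\circ S$ has Lipschitz constant at most $1/2$. The equation $g+\mathcal N(Sg)=f$ then has a solution with $\|g\|\le2\|f\|$. Thus $f=\Psi(Sg)$, and the $\ell^2$ norm of the coefficients is at most $CK\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix $\vartheta\in(0,1)$ and $M\in\mathbb N$. Choose finitely many disjoint closed cubes of the same side $h$ in the interior of $\Omega$, of total volume at least $\vartheta|\Omega|$. Choose smooth functions $\chi_l$, equal to $1$ on the respective cubes, with disjoint compact supports in the interior of $\Omega$. For a large integer $R$, let $\varphi_1,\dots,\varphi_N$ be the functions
$$
\chi_l(t)e^{-i\xi\cdot t},\qquad\xi\in(2\pi/h)\Z^d\cap[-\vartheta R,\vartheta R]^d.
$$
Then $N\ge(\vartheta^{d+1}+o(1))D_\Omega(2R)^d$, $N=O(R^d)$, and $\|\sum u_j\varphi_j\|^2\ge h^d|u|^2$ for $u\in\C^N$.

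Put $F(x)=(\int\varphi_j(t)e^{ix\cdot t}\,dt)_{j\le N}$. For large $R$ we have $|F|+|\nabla F|\le R^d$. Outside $[-R,R]^d$ we have $|F(x)|=O(|x|^{-P})$ for every $P$, uniformly in $R$.

Consider the Gaussian vector $Y=(\int f\varphi_j)_{j}=\sum_n\zeta_n\omega(|n|)F(n)$. By Parseval's identity, $\sum_n|u\cdot F(n)|^2\ge(2\pi h)^d|u|^2$, and the terms with $n\notin[-R,R]^d$ contribute $o(1)|u|^2$. The doubling condition bounds $\omega$ below by a negative power. So the covariance of $Y$ is at least $R^{-2C}$ times the identity, for some $C=C(\omega)$. Consequently, $Y$ falls into a given ball of radius $\rho$ with probability at most $(R^C\rho)^{2N}$.

Suppose that $f$ has an expansion with $\sum|a_\lambda|\jb\lambda^{-M}\le M$ and with at most $r=\lfloor2\vartheta N/(d+2)\rfloor$ frequencies in $[-R,R]^d$. Then $Y=\sum a_\lambda F(\lambda)$. Discard the frequencies outside the cube; the remaining coefficients satisfy $\sum|a_\lambda|\le R^{M+1}$. Round these coefficients and their frequencies to the grid of mesh $R^{-P}$. For large $R$, the two operations change the sum by at most $R^{M+2d+2-P}$. The number of possible rounded sums is at most $R^{(P+M+2)(d+2)r}$. The probability that such an expansion exists is therefore at most
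$$
R^{2N(\vartheta(P+M+2)+C+M+2d+2-P)}\le R^{-N},
$$
provided that $P$ is large enough.

By the Borel--Cantelli lemma, almost surely every expansion with this $M$ satisfies $\underline D(\Lambda)\ge\vartheta^{d+2}\frac2{d+2}D_\Omega$. Let $M\to\infty$ and $\vartheta\to1$ along sequences.
\end{proof}

Let $PW_a$ be the space of entire functions of exponential type at most $a$ that are square integrable on $\R$. We need three classical facts.

First, if $D_{BM}(\Lambda)<\sigma$, then some non-zero $G_0\in PW_{\pi\sigma}$ vanishes on $\Lambda$ \cite{BM}. Second, the number of zeros of such a function in $\{|z|\le x,\ \Re z>0\}$ is $\sigma'x+o(x)$ for some $\sigma'\le\sigma$ \cite[Lecture 17]{Le}. Third, if $G\in PW_\pi$ has type exactly $\pi$ in both half-planes, then
\begin{equation}\label{cart}
\log|G(z)|=\pi|\Im z|+o(|z|)
\end{equation}
outside a family of discs, and the radii of the discs that meet $\{|z|\le x\}$ add up to $o(x)$ \cite[Lecture 16]{Le}.

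\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\eps$ be given by Proposition~\ref{p2}, and put $\theta=\eps/5$, $\sigma=\frac23+\theta<1$. Fix an integer $j_0\ge2$ with $2^{-j_0}\le\delta$. For each $N$ the doubling condition gives a non-random $b=jN$, $j_0\le j<2j_0$, such that $\omega(b)\le2\omega(b+N)$. The variables
$$
y_n=(-1)^{b+n}\widehat f(b+n)/\omega(b+N),\qquad1\le n\le N,
$$
satisfy the assumptions of Proposition~\ref{p2}. Suppose that $f$ is in the closed span and $D_{BM}(\Lambda)<\sigma$. We show that the event of the proposition then occurs for all large $N$. This has probability zero.

Take $G_0$ as above. Any interval $J\subset[0,3j_0N]$ contains at most $\sigma|J|+o(N)$ points of $\Lambda$. For suitable real $a,a'$, the function $G(z)=G_0(z)e^{iaz}\cos a'z$ belongs to $PW_\pi$ and has type $\pi$ in both half-planes. By \eqref{cart}, for large $N$ there is a circle $\Gamma$, with center $z_0=b+N/2$ and radius between $(1+\theta)N/2$ and $(1+2\theta)N/2$, on which $|G(z)|\ge e^{\pi|\Im z|-o(N)}$.

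Choose a finite sum $g=\sum_\Lambda a_\lambda e^{i\lambda t}$ with $\|f-g\|\le e^{-N}$, and put
$$
R(z)=\sum_{\lambda\in\Lambda\setminus\Z}\frac{a_\lambda\sin\pi\lambda}{\pi(\lambda-z)}.
$$
Then $R(n)=(-1)^n\widehat g(n)$ for $n\in\Z\setminus\Lambda$. The function $RG$ belongs to $PW_\pi$ and equals $(-1)^n\widehat g(n)G(n)$ at every integer $n$. Its norm is thus bounded independently of $N$, and $|R(z)G(z)|\le Ce^{\pi|\Im z|}$. Hence $|R|\le e^{o(N)}$ on $\Gamma$.

Inside $\Gamma$, the function $R$ is the sum of its principal parts there and of its Cauchy integral over $\Gamma$. Replace the integral by its Taylor polynomial at $z_0$ of degree $\lfloor\theta N\rfloor$. On $[b,b+N]$ the error is at most $e^{o(N)}(1+\theta)^{-\theta N}$. Next, for each integer $n\in\Lambda\cap[b+1,b+N]$, correct the value at $n$ to $(-1)^n\widehat g(n)$ by adding a simple fraction with a real pole very close to $n$. This changes the values at the other integers arbitrarily little.

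We obtain a rational function with real poles whose degree is at most
$$
\sigma(1+2\theta)N+\theta N+o(N)\le\Bigl(\frac23+\eps\Bigr)N.
$$
It approximates $(-1)^n\widehat f(n)$, $b<n\le b+N$, with an exponentially small error. Since $\omega(b+N)$ is at least a negative power of $N$, translating by $b$ and dividing by $\omega(b+N)$ gives the event of Proposition~\ref{p2}.
\end{proof}

We finish with two remarks. The first gives planar domains for which the parameter count is attained. The second explains why Theorem~\ref{t2} concerns series, while Theorem~\ref{t3} concerns closed spans.

\begin{remark}\label{tri}
If $\Omega\subset\R^2$ is a triangle, then Theorem~\ref{t1} holds with the sharp constant $\frac12$.
\end{remark}

\begin{proof}
Let $A=\{\alpha\in\Z^2:\alpha_1,\alpha_2\ge1,\ \alpha_1+\alpha_2<2M\}$. The set $A+Q$ contains a triangle of area $(2+o(1))M^2$, and the statement is affine invariant. By the proof of Theorem~\ref{t1}, it suffices to check that the $M^2$ points of $(2\pi/M)\Z^2$ modulo $2\pi$, with unit weights, form a null rule for $\mathcal T(A)$.

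Condition (N) holds because $A\cap M\Z^2=\emptyset$. To check (R), split $F$ according to the classes of its frequencies modulo $M\Z^2$. The class of $s\in[1,M]^2$ meets $A$ in three affinely independent points if $s_1+s_2<M$, and in at most one point otherwise. Each part vanishes at the nodes, so the one-point parts are zero. The opposite of a three-point class is a one-point class. Hence the condition $\nabla F+\nabla\overline F=0$ at the nodes forces each three-point part to have zero gradient there. Thus $F=0$.
\end{proof}

\begin{remark}
For $d\ge2$ there are separated sets of density zero whose exponentials are complete in $L^2(\Omega)$.
\end{remark}

\begin{proof}
Take a dense sequence of rays from the origin. On each ray place an infinite arithmetic progression with the same small step. If the starting points tend to infinity fast enough, the union is separated and has density zero. Suppose that the Fourier transform of a function supported in $\Omega$ vanishes on this set. By Carlson's theorem it vanishes on each of the rays, and hence everywhere.
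\end{proof}

\begin{thebibliography}{9}

\bibitem{AM} M. Aizenman, S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245--278.

\bibitem{BBK} Yu. Belov, A. Borichev, A. Kuznetsov, \emph{Exponential approximation and meromorphic interpolation}, Algebra i Analiz \textbf{37} (2025), no.~3, 1--21.

\bibitem{BM} A. Beurling, P. Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. \textbf{118} (1967), 79--93.

\bibitem{BT} G. Blekherman, Z. Teitler, \emph{On maximum, typical and generic ranks}, Math. Ann. \textbf{362} (2015), 1021--1031.

\bibitem{BuM} J. Buczy\'nski, M. Micha\l ek, \emph{The asymptotics of maximal rank of three-way tensors}, arXiv:2611.34052.

\bibitem{Dr} J. Draisma, \emph{A tropical approach to secant dimensions}, J. Pure Appl. Algebra \textbf{212} (2008), 349--363.

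\bibitem{La} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

\bibitem{Le} B. Ya. Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monogr. \textbf{150}, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
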